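\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\KK{\mathbb{K}}
\def\VR{\mathscr{VR}}
\def\vr{\mathtt{VR}}
\def\diam{\mathsf{diam}}
\def\Dist{\mathsf{Dist}}
\def\Short{\mathsf{Short}}
\def\core{\mathsf{core}}
\def\id{\mathsf{id}}
\def\WW{\mathcal{W}}
\def\GG{\mathcal{G}}
\def\UU{\mathcal{U}}
\def\eps{\varepsilon}

\title{On Vietoris-Rips filtrations whose barcodes determine the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

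\begin{abstract}
We ask how much of a compact metric space can be read from the persistent homology of a single filtration of Vietoris-Rips type. The filtrations come from weights on distance matrices, as in the theory of Ivanov and Xu, with subadditivity relaxed to the Lipschitz condition that gives stability. There are three results: (1) there is a stable functorial filtration, squeezed between the classical Vietoris-Rips complexes at scales $r/(1+\eps)$ and $r$, whose barcodes determine every closed Riemannian manifold up to isometry; (2) if the Lipschitz constants may tend to infinity with the degree, however slowly, then for a generic weight two compact metric spaces have the same barcodes exactly when they are homotopy equivalent through short maps; (3) the classification in (2) fails for every weight with bounded constants, and for every subadditive weight.
\end{abstract}

\maketitle

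\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Hausmann, the Vietoris-Rips complex of a closed Riemannian manifold has the homotopy type of the manifold at small scales \cite{Hau}. The barcodes of the whole filtration are stable with respect to the Gromov-Hausdorff distance \cite{CSO}. Following work of Otter \cite{Ott} and Cho \cite{Cho}, Ivanov and Xu placed this filtration and blurred magnitude homology in one family $\VR^\nu$, indexed by norms $\nu$ on distance matrices \cite{IX}. They extended both theorems to this family, with a stability constant that may grow with the degree. They also showed that no member of the family distinguishes a space from a short deformation retract. These results limit what the barcodes can see. The present paper is about the converse question: what do they determine?

This is the inverse problem of topological persistence; see the survey \cite{OS1}. The known positive answers use many filtrations of the same space. A tame subset of $\RR^n$ is determined by the barcodes of all its height functions \cite{TMB,GLM,CMT}. Oudot and Solomon proved that the barcodes of all distance functions determine a generic metric graph \cite{OS2}. Solomon, Wagner and Bendich recover a finite metric space from the barcodes of its labelled small subsets \cite{SWB}. Chowdhury et al.\ recover the Gromov-Hausdorff distance between finite spaces from a family of filtrations indexed by all finite metric spaces \cite[Th.~3.2]{CCMSW}. In magnitude theory, Do\~na Mateo and Leinster classified closed Euclidean sets up to maps that induce mutually inverse isomorphisms in homology \cite{DL}.

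We show that one filtration is enough. It is the same for all spaces, it is functorial and stable, and the scale at which a simplex appears depends only on the distances between its vertices. We know of no earlier filtration of this kind whose barcodes determine closed Riemannian manifolds.

\subsection{Distance matrix weights}
A \emph{weight} $\nu$ assigns a number to the distance matrix of a tuple of points, and $\VR^\nu_{<r}X$ is the simplicial set of tuples of weight less than $r$. A symmetric weight also defines a simplicial complex $\vr^\nu_{<r}X$ with the same homology. We keep all the axioms of a distance matrix norm from \cite{IX} except subadditivity. In its place we ask that $\nu$ be $c_n$-Lipschitz on matrices of order $n+1$ (Definition \ref{def:weight}). This gives the stability inequality
\begin{equation}\label{eq:stability}
d_{\sf int}(H_n(\VR^\nu_{<*}X),H_n(\VR^\nu_{<*}Y))\leq 2c_{n+1}\cdot d_{GH}(X,Y).
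\end{equation}
The diameter is a weight with $c_n=1$, and it defines the classical complex $\vr_{<r}X$. The $\ell_p$-weights of \cite{IX} have $c_n=n^{1/p}$. Some relaxation of subadditivity is already needed for the $\ell_1$-Vietoris-Rips complex (Remark \ref{rem:sym}).

\subsection{Closed manifolds}
Our first result says that an arbitrarily small perturbation of the Vietoris-Rips filtration is a complete invariant of closed manifolds (Theorem \ref{th:manifolds}). Given $\eps>0$ and $N$, we construct a symmetric weight $\nu$ such that
\begin{equation}
\vr_{<r/(1+\eps)}X\subseteq \vr^\nu_{<r}X\subseteq \vr_{<r}X,
\end{equation}
the last two complexes have the same $N$-skeleton, and for all closed Riemannian manifolds $X,Y$ we have
\begin{equation}
H_*(\vr^\nu_{<*}X;\ZZ/2)\cong H_*(\vr^\nu_{<*}Y;\ZZ/2)\quad\Longleftrightarrow\quad X\text{ is isometric to }Y.
\end{equation}
The theorem also covers closed submanifolds of Euclidean spaces with the ambient distance. For manifolds of dimension greater than $p$ one can take $c_n=n^{1/p}$, the constants of the $\ell_p$-theory.

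\subsection{Cores and generic weights}
Two short maps are \emph{shortly homotopic} if they lie in one connected component of the space of short maps. No weight distinguishes shortly homotopy equivalent spaces. We show that each compact metric space $X$ has a minimal model $\core(X)$ for this equivalence, unique up to isometry (Theorem \ref{th:core}). Finite spaces, Cantor sets and closed topological manifolds are their own cores, whatever the metric.

Our second result says that, for almost every weight, the barcodes lose nothing else (Theorem \ref{th:generic}). Let $c_n\to\infty$, however slowly. Then for a dense $G_\delta$ set of weights with these constants, and for all compact metric spaces $X,Y$, we have
\begin{equation}\label{eq:complete}
H_*(\VR^\nu_{<*}X)\cong H_*(\VR^\nu_{<*}Y)\quad\Longleftrightarrow\quad \core(X)\text{ is isometric to }\core(Y).
\end{equation}
For such weights we also obtain a Whitehead theorem for short maps, and a converse to \eqref{eq:stability} on compact families of cores (Corollaries \ref{cor:whitehead} and \ref{cor:inverse}).

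\subsection{Obstructions}
Both features of our setting are necessary for \eqref{eq:complete}. If the constants $c_n$ are bounded, then two long arcs of a helix are non-isometric cores with the same barcodes (Theorem \ref{th:helix}). So a weight with constants $(c_n)$ satisfying \eqref{eq:complete} exists if and only if $c_n\to\infty$. If $\nu$ is subadditive, it fails to distinguish two four-point subsets of the line (Theorem \ref{th:line}).

The weights that we construct use arbitrarily high degrees, and we make no claim about computing with them. We do not decide whether the $\ell_p$-weights themselves, or any subadditive weight, determine closed Riemannian manifolds.

\subsection{Sources of the methods}
The idea of recovering a compact space from its distance matrices is Gromov's \cite{Gro}. Filtrations defined by functions of these matrices were studied in \cite{CCMSW}. We expose a configuration of points by admitting only cofaces that stay clustered around it. This device comes from Virk's selective Rips complexes \cite{Vir}, with which Gori\v{c}an and Virk detect local minima of the distance function \cite{GV}. Cores are a compact version of Ivanov's minimal models of finite metric spaces \cite{Iva} and of Stong's cores of finite topological spaces \cite{Sto}. They differ from the cores of \cite{DL}.

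\section{Distance matrix weights}

This section contains the definitions and the general lemmas used in the proofs of both main theorems. All metric spaces in the paper are compact and non-empty. A short map is a $1$-Lipschitz map, and an isometry is a distance preserving bijection. Homology has coefficients in a field $\KK$.

\subsection{Weights and their filtrations}
Let $\Dist_{[n]}$ be the set of pseudometrics on $[n]=\{0,\dots,n\}$, viewed as matrices. For a map $f:[m]\to[n]$ put $(f^*D)_{ij}=D_{f(i)f(j)}$. Let $E_n\in\Dist_{[n]}$ be the matrix whose off-diagonal entries equal $1$. By $c$ we denote a sequence $1\leq c_1\leq c_2\leq\cdots$.

\begin{definition}\label{def:weight}
A \emph{weight with constants $c$} is a collection of maps $\nu:\Dist_{[n]}\to\RR_{\geq0}$, $n\geq 0$, such that
\begin{enumerate}
\item $\nu(aD)=a\,\nu(D)$ for $a\geq0$;
\item $\nu(D+bE_n)\leq\nu(D)+c_nb$ for $b\geq0$ and $n\geq1$;
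\item $\nu(D)\leq\nu(D')$ if $D\leq D'$ entrywise;
\item $\nu(E_1)=1$;
\item $\nu(f^*D)\leq\nu(D)$ for every monotone map $f$.
\end{enumerate}
It is \emph{symmetric} if (5) holds for all maps $f$. The set of weights with constants $c$ is denoted by $\WW(c)$.
\end{definition}

For a tuple $x=(x_0,\dots,x_n)$ in a metric space, $D(x)$ is its distance matrix. We write $\nu(x)$ for $\nu(D(x))$, and do the same with other functions of matrices. By (5), the face $\partial_ix$ obtained by deleting $x_i$ has weight at most $\nu(x)$, and repeating an entry does not change the weight. By (1)--(3),
\begin{equation}\label{eq:main}
d(y_i,y_j)\leq a\,d(x_i,x_j)+b\ \text{ for all }i,j\quad\Longrightarrow\quad\nu(y)\leq a\,\nu(x)+c_nb.
\end{equation}
We also have $\diam\leq\nu\leq c_n\cdot\diam$ on $\Dist_{[n]}$.

The tuples of weight less than $r$ form a simplicial set $\VR^\nu_{<r}X$, which is functorial for short maps. If $\nu$ is symmetric, $\nu(x)$ depends only on the set of entries of $x$. The finite non-empty sets of weight less than $r$ then form a simplicial complex $\vr^\nu_{<r}X$. The chains of $\VR^\nu_{<r}X$ are the ordered chains of this complex, so the two have naturally isomorphic absolute and relative homology \cite[\S13]{Mun}.

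\begin{remark}\label{rem:sym}
A distance matrix norm in the sense of \cite{IX} satisfies (1), (3)--(5) and $\nu(D+D')\leq\nu(D)+\nu(D')$. It is a weight with $c_n=\nu(E_n)$. Its symmetrization $\nu^{\sf sym}(D)=\min_\pi\nu(\pi^*D)$, where $\pi$ runs over permutations, is a symmetric weight with the same constants. However, contrary to a statement in \cite[\S2.1]{IX}, it need not be subadditive. Take $\nu_1(D)=\sum_iD_{i,i+1}$. Let $D_i\in\Dist_{[2]}$ put the point $i$ at distance $1$ from the other two points, which are at distance $0$ from each other. Then $\nu_1^{\sf sym}(D_i)=1$, while $\nu_1^{\sf sym}(D_0+D_1+D_2)=\nu_1^{\sf sym}(2E_2)=4$.
\end{remark}

\subsection{Stability and homotopy invariance}
The arguments of this subsection are those of \cite[\S\S3--5]{IX}, which need only \eqref{eq:main}. For any maps $f,g:X\to Y$, the prism operator
\begin{equation}\label{eq:prism}
(x_0,\dots,x_n)\longmapsto\sum_i(-1)^i(fx_0,\dots,fx_i,gx_i,\dots,gx_n)
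\end{equation}
is a chain homotopy between the induced maps on the chain complexes of all tuples. We write $d_{\sf int}$ for the interleaving distance between persistence modules.

\begin{proposition}\label{prop:stability}
Inequality \eqref{eq:stability} holds for every $\nu\in\WW(c)$.
\end{proposition}
\begin{proof}
Let $\delta>2d_{GH}(X,Y)$. There are maps $f:X\to Y$ and $g:Y\to X$ that increase distances by at most $\delta$, such that $gf$ and $fg$ move points by at most $\delta$. By \eqref{eq:main}, $f$ and $g$ raise the weights of simplices of dimension at most $n+1$ by at most $c_{n+1}\delta$. The prisms for $(\id,gf)$ and $(\id,fg)$ raise the weight of an $n$-simplex by at most $2c_{n+1}\delta$. Hence the modules are $c_{n+1}\delta$-interleaved.
\end{proof}

We call $X$ and $Y$ \emph{$\nu$-equivalent} if the left side of \eqref{eq:stability} vanishes for all $n$. This holds if the persistence modules are isomorphic. Proposition \ref{prop:stability}, applied to finite nets, shows that the modules are q-tame. So $\nu$-equivalence means that the persistence diagrams agree in every degree \cite{CSGO}.

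\begin{lemma}\label{lem:homotopy}
Let $f_t:(X,A)\to(Y,B)$ be maps of pairs indexed by a connected space $T$; the subspaces $A,B$ may be empty. Suppose that $t\mapsto f_t(x)$ is continuous for each $x$, and that each $f_t$ maps $\VR^\nu_{<r}X$ into $\VR^\nu_{<r}Y$. Then all $f_t$ induce the same map
\[
H_*(\VR^\nu_{<r}X,\VR^\nu_{<r}A)\longrightarrow H_*(\VR^\nu_{<r}Y,\VR^\nu_{<r}B).
\]
\end{lemma}
\begin{proof}
Fix a relative cycle $z$ and $s\in T$. The cycle has finitely many simplices. By \eqref{eq:main}, for $t$ near $s$ the prisms \eqref{eq:prism} for $(f_s,f_t)$ over these simplices and their faces have weight less than $r$. Prisms over tuples in $A$ lie in $B$. So the class of $f_t(z)$ is a locally constant function of $t$.
\end{proof}

\subsection{From homology classes to isometries}
Both main proofs find a relative homology class for $X$ at a scale which only very special tuples reach. The next two lemmas turn such classes into an isometry.

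\begin{lemma}\label{lem:transfer}
Let $X$ and $Y$ be $\nu$-equivalent, $q\geq2$ and $0<r''<r'<r$. If $H_q(\VR^\nu_{<r}X,\VR^\nu_{<r'}X)\neq0$, then some tuple $z\in Y^{q+2}$ has $\nu(z)\geq r''$.
\end{lemma}
\begin{proof}
By the exact sequence of the pair, $H_n(\VR^\nu_{<s}X)\neq0$ for some $n\in\{q-1,q\}$ and $s\in\{r',r\}$. A cycle is a finite sum, so a non-zero class comes from some scale $s'\in(r'',s)$. Since the interleaving distance is zero, the map from scale $s'$ to scale $s$ factors through $H_n(\VR^\nu_{<t}Y)$, where $t=(s+s')/2$. So this group is non-zero. If all tuples in $Y^{q+2}$ had weight less than $t$, then $\VR^\nu_{<t}Y$ would have the same $(q+1)$-skeleton as the simplicial set of all tuples in $Y$. The latter is contractible, which is a contradiction.
\end{proof}

We use the following classical facts \cite[Th.~1.6.15]{BBI}. A surjective short self-map of a compact metric space is an isometry. A self-map that does not decrease distances is also an isometry. Write $X\preceq Y$ if some map $X\to Y$ does not decrease distances.

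\begin{lemma}\label{lem:dominate}
If for every $\eta>0$ some map $X\to Y$ decreases distances by at most $\eta$, then $X\preceq Y$. If $X\preceq Y$ and $Y\preceq X$, then $X$ and $Y$ are isometric.
\end{lemma}
\begin{proof}
The maps in the first statement form nested non-empty closed subsets of the compact product space $Y^X$, so these subsets have a common point. If $f:X\to Y$ and $g:Y\to X$ do not decrease distances, then $gf$ and $fg$ are isometries. Hence $f$ preserves distances and is onto.
\end{proof}

\section{Closed manifolds}

Here we construct the perturbation of the Vietoris-Rips complex announced in the introduction. In this section $\KK=\ZZ/2$. A \emph{metric manifold} is a closed connected smooth manifold with a metric that is bi-Lipschitz equivalent to a Riemannian distance.

\begin{theorem}\label{th:manifolds}
Let $\eps>0$ and $p>0$ be real numbers, and let $N\geq1$ be an integer. There is a symmetric weight $\nu$ with constants $c_n=n^{1/p}$ such that
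\begin{enumerate}
\item $\diam\leq\nu\leq(1+\eps)\,\diam$, and $\nu=\diam$ on $\Dist_{[n]}$ for $n\leq N$;
\item any two $\nu$-equivalent metric manifolds of dimensions greater than $p$ are isometric.
\end{enumerate}
\end{theorem}

For $p<1$ the theorem covers all positive dimensions at once.

\subsection{Construction of the weight}
A \emph{pattern} is a symmetric matrix $B$ of some order $k\geq2$ with zero diagonal and positive rational entries elsewhere. For a finite pseudometric space or a compact metric space $\sigma$, put
\[
\lambda_B(\sigma)=\max_{y_1,\dots,y_k\in\sigma}\ \min_{a\neq b}\ \frac{d(y_a,y_b)}{B_{ab}},\qquad
s_m(\sigma)=\max_{y_1,\dots,y_m\in\sigma}\ \min_{a\neq b}\ d(y_a,y_b).
\]
Let $h_B=\min(\diam,\lambda_B)$ and $L_B=\max(1,\max_{a\neq b}1/B_{ab})$. If all distances change by at most $b$, then $h_B$ changes by at most $L_Bb$, and $s_m$ by at most $b$.

Choose a sequence $B_1,B_2,\dots$ in which every pattern occurs infinitely often. Choose numbers $1=\kappa_0<\kappa_1<\cdots$ tending to $1+\eps$, and put
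\[
\gamma_j=\min(\kappa_{2j-1}-\kappa_{2j-2},\ \kappa_{2j}-\kappa_{2j-1}).
\]
Then choose integers $m_j$ growing so fast that, with $K_j=(m_j-1)^{1/p}/(1+\eps)$,
\begin{equation}\label{eq:growth}
m_1\geq N+2,\qquad m_{j+1}>jm_j,\qquad K_j\geq L_{B_j},\qquad K_j\gamma_j\geq j.
\end{equation}
We define
\begin{align*}
w_j&=\max\big(\kappa_{2j-1}\min(h_{B_j},K_js_{m_j}),\ \kappa_{2j}\min(h_{B_j},K_js_{m_j+1})\big),\\
\nu&=\max(\diam,w_1,w_2,\dots).
\end{align*}
The function $w_j$ vanishes on $\Dist_{[n]}$ for $n<m_j-1$. It is $(m_j-1)^{1/p}$-Lipschitz, and $w_j\leq\kappa_{2j}\diam$. It is also homogeneous, monotone, and does not increase under any $f^*$. Therefore $\nu$ is a symmetric weight with constants $n^{1/p}$, and it satisfies part (1) of the theorem. Moreover, if $\sigma$ has fewer than $m_{j+1}$ points and diameter at most $\Delta$, then
\begin{equation}\label{eq:window}
w_j(\sigma)\leq\nu(\sigma)\leq\max(\kappa_{2j-2}\Delta,\ w_j(\sigma)).
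\end{equation}

\subsection{Relative fundamental classes}

\begin{proposition}\label{prop:class}
Let $X$ be a metric manifold of dimension $n>p$ and diameter $\Delta$, and let $B$ be a pattern with $\lambda_B(X)\geq\Delta$. Put
\[
q=(n+1)m_j-1,\qquad r'=\frac{\kappa_{2j-2}+\kappa_{2j-1}}2\,\Delta,\qquad r=\frac{\kappa_{2j-1}+\kappa_{2j}}2\,\Delta.
\]
Then $H_q(\vr^\nu_{<r}X,\vr^\nu_{<r'}X)\neq0$ for all sufficiently large $j$ with $B_j=B$.
\end{proposition}
\begin{proof}
Fix $\Lambda\geq1$ such that every sufficiently small ball in $X$ admits a $\Lambda$-bi-Lipschitz homeomorphism onto an open subset of $\RR^n$. Fix a finite set $F\subseteq X$ with $h_B(F)=\Delta$. Write
\[
m=m_j,\qquad\delta=\Delta/K_j,\qquad R=(\Lambda^2+2)\delta.
\]
For $j\geq n+2$ we have $q+2<m_{j+1}$, so \eqref{eq:window} applies to all simplices below.

\emph{Step 1: clusters.} For large $j$ the set $F$ is $3R$-separated and has at most $m$ points. Extend it to a maximal $3R$-separated set. By comparison of volumes, this set has at least $aR^{-n}$ points, where $a>0$ depends only on $X$. Since $R^{-n}$ has order $m^{n/p}$ and $n>p$, this exceeds $m$ for large $j$. So we can choose $3R$-separated points $x_1,\dots,x_m$ that include $F$. Let $U_i$ be the open ball of radius $R$ about $x_i$. These balls are at distance at least $R>\delta$ from each other. Let $\psi_i$ be a $\Lambda$-bi-Lipschitz chart on the ball of radius $2R$ about $x_i$.

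Call a finite set $\sigma$ \emph{full} if it meets every $U_i$. For such a set we have $K_js_m(\sigma)\geq\Delta$ and $h_B(\sigma)\geq\Delta-2RL_B$. By \eqref{eq:growth}, $R/\gamma_j\to0$. Hence for large $j$ every full set satisfies
\[
\kappa_{2j-1}h_B(\sigma)\geq r',\qquad\kappa_{2j}h_B(\sigma)\geq r.
\]
This has two consequences.
\begin{itemize}
\item[(a)] No full set belongs to $\vr^\nu_{<r'}X$.
\item[(b)] Let $\sigma\in\vr^\nu_{<r}X$ be full, and choose any $v_i\in\sigma\cap U_i$. Then every point of $\sigma$ is at distance less than $\delta$ from some $v_i$. In particular, $\diam(\sigma\cap U_i)<\delta$.
\end{itemize}
Statement (a) follows from the first term of $w_j$. For (b), the second term gives $\kappa_{2j}K_js_{m+1}(\sigma)<r<\kappa_{2j}\Delta$. Thus $s_{m+1}(\sigma)<\delta$, while the $m$ points $v_i$ are $\delta$-separated.

\emph{Step 2: a relative cycle.} Triangulate $X$ by simplices of diameter less than $\theta=\delta/(2+2\eps)$. Consider the $q$-chain
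\[
z=\sum\tau_1\sqcup\dots\sqcup\tau_m,
\]
where the sum runs over unordered collections of $m$ pairwise disjoint $n$-simplices of the triangulation, viewed as sets of vertices. Each summand has $s_{m+1}<\theta$. So the second term of $w_j$ is less than $\Delta$ on it, and its weight is at most $\kappa_{2j-1}\Delta<r$.

A term of $\partial z$ has the form $\beta\sqcup\tau_2\sqcup\dots\sqcup\tau_m$, where $\beta$ is a facet of $\tau_1$. Let $\tau_1'$ be the other $n$-simplex containing $\beta$. If $\tau_1'$ is disjoint from $\tau_2,\dots,\tau_m$, the term cancels with the one coming from $\tau_1',\tau_2,\dots,\tau_m$. Otherwise the term is covered by $m-1$ sets of diameter less than $2\theta$. Then $s_{m+1}\leq s_m<2\theta$ on it, so $w_j<\Delta$, and its weight is at most $\kappa_{2j-2}\Delta<r'$. Therefore $z$ is a relative cycle.

\emph{Step 3: a relative cocycle.} Suppose that $z=\partial u+v$, where $u$ is a chain in $\vr^\nu_{<r}X$ and $v$ is a chain in $\vr^\nu_{<r'}X$. Let $V$ be the finite set of all vertices of $u$, $v$ and the triangulation. Choose points $y_i$ with $d(x_i,y_i)<\delta$ such that $\xi_i=\psi_i(y_i)$ is not in the convex hull of $n$ or fewer points of $\psi_i(V\cap U_i)$. For a $q$-simplex $\sigma$ of $\vr^\nu_{<r}V$, put $\varphi(\sigma)=1$ if
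\[
|\sigma\cap U_i|=n+1\quad\text{and}\quad\xi_i\in\operatorname{conv}\psi_i(\sigma\cap U_i)\qquad\text{for all }i,
\]
and put $\varphi(\sigma)=0$ otherwise. By (a), $\varphi(v)=0$.

We check that $\varphi$ is a cocycle. Let $\tau$ be a $(q+1)$-simplex of $\vr^\nu_{<r}V$ having a facet $\sigma$ with $\varphi(\sigma)=1$. By (b), the set $\psi_i(\sigma\cap U_i)$ has diameter less than $\Lambda\delta$, and its convex hull contains $\xi_i$. So the points of $\sigma\cap U_i$ are within $\Lambda^2\delta$ of $y_i$, and within $(\Lambda^2+1)\delta$ of $x_i$. Apply (b) to $\tau$, with the points $v_i$ taken in $\sigma$. It follows that the additional vertex of $\tau$ lies in some $U_i$.

Now consider the affine map from the $(n+1)$-simplex on $\tau\cap U_i$ to $\RR^n$ given by $\psi_i$ on the vertices. By the choice of $\xi_i$, its preimage is a segment whose ends are interior points of two different facets. Thus exactly two facets of $\tau$ have $\varphi=1$, and $\varphi(\partial\tau)=0$. We conclude that $\varphi(z)=0$.

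\emph{Step 4: the pairing.} No simplex of the triangulation meets two of the balls $U_i$. Hence $\varphi(z)=\prod_ie_i \bmod 2$, where $e_i$ is the number of $n$-simplices $\tau$ of the triangulation with vertices in $U_i$ and $\xi_i\in\operatorname{conv}\psi_i(\tau)$. Let $C_i$ be the sum of all $n$-simplices with vertices in $U_i$. Let $\psi_i'$ be the map on its support that agrees with $\psi_i$ on vertices and is affine on simplices. Then $e_i$ is, modulo $2$, the degree of $\psi_i'$ over $\xi_i$.

The support of $\partial C_i$ is at distance at least $R-\theta-\delta>\Lambda^2\delta$ from $y_i$. So its image under $\psi_i$ is at distance more than $\Lambda\delta$ from $\xi_i$. Since $|\psi_i-\psi_i'|\leq\Lambda\theta<\Lambda\delta$, the linear homotopy between $\psi_i$ and $\psi_i'$ avoids $\xi_i$ on $\partial C_i$. The homeomorphism $\psi_i$ has degree one over $\xi_i$ modulo $2$, so $e_i$ is odd. Thus $\varphi(z)=1$, which contradicts Step 3.
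\end{proof}

\begin{proof}[Proof of Theorem \ref{th:manifolds}]
It remains to prove (2). Let $X,Y$ be $\nu$-equivalent metric manifolds of dimensions greater than $p$. We may assume $\diam\,Y\leq\diam\,X=\Delta$.

Let $B$ be a pattern with $\lambda_B(X)\geq\Delta$, and let $j$ be large with $B_j=B$. Apply Proposition \ref{prop:class} and Lemma \ref{lem:transfer}, with $r''$ strictly between $\kappa_{2j-2}\Delta$ and $r'$. We get a set $\sigma\subseteq Y$ with at most $q+2<m_{j+1}$ points and $\nu(\sigma)>\kappa_{2j-2}\Delta$. By \eqref{eq:window},
\[
\kappa_{2j-2}\Delta<w_j(\sigma)\leq\kappa_{2j}\lambda_B(Y).
\]
Letting $j\to\infty$, we obtain $\lambda_B(Y)\geq\Delta$.

Given $\eta>0$, take an $\eta$-net of distinct points $z_1,\dots,z_k$ in $X$, with $k\geq 2$. Take a pattern $B$ with
\[
d(z_a,z_b)-\eta\leq\Delta B_{ab}\leq d(z_a,z_b).
\]
Then $\lambda_B(X)\geq\Delta$. So there are points $y_a\in Y$ with $d(y_a,y_b)\geq d(z_a,z_b)-\eta$. Send each point of $X$ to $y_a$, where $z_a$ is a nearest point of the net. This map decreases distances by at most $3\eta$. By Lemma \ref{lem:dominate}, $X\preceq Y$. In particular the diameters are equal, so the same argument gives $Y\preceq X$. Hence $X$ and $Y$ are isometric.
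\end{proof}

\section{Cores of compact metric spaces}

A general metric space has no fundamental class. The purpose of this section is to find a substitute: after passing to a minimal model, sufficiently fine nets become rigid (Lemma \ref{lem:rigid}).

The set $\Short(X,Y)$ of short maps is compact in the uniform metric, by the Arzel\`a-Ascoli theorem. We write $f\sim g$, and call $f$ and $g$ \emph{shortly homotopic}, if they lie in the same connected component of it. Composition is continuous, so it respects this relation. Short homotopy equivalences are defined in the usual way. By Lemma \ref{lem:homotopy}, they induce isomorphisms of the persistence modules $H_n(\VR^\nu_{<*}-)$ for every weight $\nu$.

\begin{definition}
A metric space $X$ is a \emph{core} if every short map $f\sim\id_X$ is surjective, or equivalently, an isometry.
\end{definition}

\begin{example}\label{ex:cores}
A totally disconnected space is a core, because $f\sim\id$ implies that $f(x)$ and $x$ lie in the same component. A closed topological manifold with any compatible metric is also a core. Indeed, it is a compact ANR, so sufficiently close self-maps are homotopic. Hence $f\sim\id$ implies that $f$ is homotopic to the identity. Then $f$ has degree one modulo $2$ on each component, and so it is onto.
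\end{example}

\begin{theorem}[{cf. \cite{Iva}}]\label{th:core}
Every compact metric space $X$ is shortly homotopy equivalent to a core $\core(X)$. A short homotopy equivalence between cores is an isometry. In particular, $\core(X)$ is unique up to isometry.
\end{theorem}
\begin{proof}
Let $S$ be the component of the identity in $\Short(X,X)$. It is compact and closed under composition. Order the images $f(X)$, $f\in S$, by inclusion. For a chain $(C_\alpha)$ of images, the closed sets $\{f\in S\mid f(X)\subseteq C_\alpha\}$ are nested and non-empty, so they have a common point. By Zorn's lemma, some $f\in S$ has a minimal image $C$. Write $f=\iota\rho$, where $\rho:X\to C$ and $\iota$ is the inclusion.

Since $f^2\in S$, minimality gives $f(C)=C$. So $u=\rho\iota$ is an isometry of $C$. Put $\rho'=u^{-1}\rho$. Then $\rho'\iota=\id_C$ and
\[
\iota\rho'\sim\iota\rho'\iota\rho=\iota\rho\sim\id_X.
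\]
Thus $\iota$ is a short homotopy equivalence. If $g\sim\id_C$, then $\iota g\rho$ belongs to $S$ and has image $g(C)$. By minimality $g(C)=C$, so $C$ is a core.

Finally, let $f,g$ be mutually inverse short homotopy equivalences between cores. Then $gf$ and $fg$ are isometries, so $f$ preserves distances and is onto.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $X$ be a core and $\eta>0$. The following holds for all sufficiently small $\delta>0$ and all $m$. Let $x\in X^{m+1}$ be a tuple whose entries form a $\delta$-net, and let $x=y^0,y^1,\dots,y^s$ be tuples in $X^{m+1}$ such that
\[
d(y^t_i,y^t_j)\leq d(x_i,x_j)+\delta,\qquad d(y^t_i,y^{t+1}_i)\leq\delta
\]
for all $i,j,t$. Then $d(y^s_i,y^s_j)\geq d(x_i,x_j)-\eta$ for all $i,j$.
\end{lemma}
\begin{proof}
For $\theta>0$, let $S_\theta$ be the set of short maps that are joined to the identity by a finite sequence of short maps with steps at most $\theta$. These sets are open and closed in the compact space $\Short(X,X)$. Their intersection is the component of the identity, which consists of isometries. So we can choose $\theta\leq\eta/8$ such that every map in $S_\theta$ is within $\eta/4$ of an isometry.

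For all small $\delta\leq\theta/2$, every map $X\to X$ that increases distances by at most $3\delta$ is within $\theta/4$ of a short map. Otherwise, take counterexamples with $\delta\to0$. A subsequence converges on a countable dense set. The limit extends to a short map, and the convergence is uniform because $X$ is totally bounded. This is a contradiction.

Choose $\pi:X\to[m]$ with $d(z,x_{\pi(z)})\leq\delta$. The map $z\mapsto y^t_{\pi(z)}$ increases distances by at most $3\delta$, so it is within $\theta/4$ of a short map $f_t$. The sequence $\id,f_0,\dots,f_s$ has steps at most $\theta$. Hence $f_s$ is within $\eta/4$ of an isometry $\alpha$. Since $d(y^s_i,y^s_{\pi(x_i)})\leq2\delta$, we get
\[
d(y^s_i,\alpha(x_i))\leq2\delta+\theta/4+\eta/4<\eta/2,
\]
and the lemma follows.
\end{proof}

\section{Generic weights}

We now classify all compact metric spaces by their barcodes. Give $\WW(c)$ the topology of pointwise convergence. It is a closed subset of a product of compact intervals, so it is a compact Hausdorff space. Its elements are $c_n$-Lipschitz on $\Dist_{[n]}$, so the topology is also that of uniform convergence on bounded subsets of each $\Dist_{[n]}$. In this section we assume $c_n\to\infty$.

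\begin{theorem}\label{th:generic}
There is a dense $G_\delta$ subset $\GG\subseteq\WW(c)$ such that, for every $\nu\in\GG$, every field $\KK$ and all compact metric spaces $X,Y$, the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are $\nu$-equivalent.
\item The persistence modules $H_n(\VR^\nu_{<*}X)$ and $H_n(\VR^\nu_{<*}Y)$ are isomorphic for all $n$.
\item $X$ and $Y$ are shortly homotopy equivalent.
\item $\core(X)$ and $\core(Y)$ are isometric.
\end{enumerate}
Moreover, for any $\nu_0\in\WW(c)$ and any $N$, some $\nu\in\GG$ agrees with $\nu_0$ on $\Dist_{[n]}$ for all $n\leq N$.
\end{theorem}

\subsection{Tests}
A \emph{test} $T=(k,P,Q,\delta)$ consists of an integer $k\geq2$, a rational number $\delta>0$, and two symmetric rational matrices $P,Q$ indexed by $\ZZ/k$, such that
\[
P_{ij}\geq0,\qquad P_{i,i+1}>0,\qquad Q_{ij}>0.
\]
There are countably many tests. Let $a_T$ be the least positive number among $\delta$ and the entries of $P$ and $Q$. Let $m\geq k$, and read the indices of $P$ and $Q$ modulo $k$. For $D\in\Dist_{[m]}$ put
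\[
\lambda(D)=\min_{i<j,\ P_{ij}>0}\frac{D_{ij}}{P_{ij}},\qquad\mu(D)=\max_{i<j}\frac{D_{ij}}{Q_{ij}}.
\]
For $D\in\Dist_{[m+1]}$ and $i\in[m+1]$, put $e_i(D)=\min_{|j-i|=1}D_{ij}$. For any $D\in\Dist_{[n]}$, let $g(D)=g_{T,m}(D)$ be the largest of the numbers
\begin{align*}
&\min\big(\lambda(f^*D),\ \mu(f^*D)\big),&&f:[m]\to[n],\\
&\min\big(\lambda(\partial_if^*D),\ e_i(f^*D)/\delta\big),&&f:[m+1]\to[n],\quad i\in[m+1],
\end{align*}
where $f$ runs over monotone maps. The condition $g<1$ has a simple meaning. If a subtuple of $m+1$ points has all distances at least $P$, then it has all distances less than $Q$, and any further point is $\delta$-close to one of its neighbours in the subtuple.

\begin{lemma}\label{lem:test}
The function $g$ satisfies axioms (1), (3) and (5), and $g(D+bE_n)\leq g(D)+b/a_T$. It vanishes on $\Dist_{[n]}$ for $n<m$, and it equals $\min(\lambda,\mu)$ on $\Dist_{[m]}$.
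\end{lemma}
\begin{proof}
The first sentence is immediate from the definition. Since $P_{j,j+1}>0$, the function $\lambda$ vanishes whenever two consecutive points are at distance zero. So only injective maps $f$ contribute numbers of the first kind. If $n\leq m$, a monotone map $f:[m+1]\to[n]$ has $f(j)=f(j+1)$ for some $j$. Then $e_i(f^*D)=0$ for $i\in\{j,j+1\}$, and $\lambda(\partial_if^*D)=0$ for all other $i$. So the numbers of the second kind vanish.
\end{proof}

For a test $T$ and an integer $M\geq1$, let $\UU(T,M)$ be the set of $\nu\in\WW(c)$ for which there are $m\geq k$ and $\kappa>0$ such that
\begin{equation}\label{eq:approx}
|\nu(D)/\kappa-g_{T,m}(D)|<1/M\qquad\text{for all }D\in\Dist_{[m+1]}\text{ with }\diam\,D\leq M.
\end{equation}
These matrices form a compact set, so $\UU(T,M)$ is open. By repeating points, we see that \eqref{eq:approx} then holds on $\Dist_{[n]}$ for all $n\leq m+1$. We define
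\[
\GG=\bigcap_{T,M}\UU(T,M).
\]

\begin{lemma}\label{lem:dense}
For any $\nu_0\in\WW(c)$ and $N\geq1$, some $\nu\in\GG$ agrees with $\nu_0$ on $\Dist_{[n]}$ for all $n\leq N$. In particular, $\GG$ is a dense $G_\delta$ set.
\end{lemma}
\begin{proof}
First we find such a weight in a single set $\UU(T,M)$. For $D\in\Dist_{[n]}$, let $\nu_0^N(D)$ be the maximum of $\nu_0(f^*D)$ over monotone maps $f:[N]\to[n]$. Then $\nu_0^N\in\WW(c)$, it agrees with $\nu_0$ for $n\leq N$, and $\nu_0^N\leq c_N\diam$. Choose $\kappa>c_NM^2$. Since $c_n\to\infty$, we can choose $m>\max(N,k)$ with $c_m\geq\kappa/a_T$. Put
\[
\nu=\max(\nu_0^N,\ \kappa\, g_{T,m}).
\]
By Lemma \ref{lem:test}, $\nu$ belongs to $\WW(c)$ and agrees with $\nu_0$ for $n\leq N$. It satisfies \eqref{eq:approx}, because $0\leq\nu/\kappa-g\leq c_N\diam/\kappa$.

Now enumerate the pairs $(T,M)$ and apply this construction to them in turn. Each time start from the previous weight, and take as the new $N$ the previous $m+1$. The sequence stabilizes on each $\Dist_{[n]}$, and its limit lies in $\GG$.
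\end{proof}

\subsection{Homology classes of rigid nets}

\begin{proposition}\label{prop:rigidclass}
Let $\nu\in\GG$, let $X$ be a core of diameter $\Delta>0$, let $Y$ be a metric space, and let $0<\eta<\Delta/10$. Then there are $m\geq2$, numbers $0<r''<r'<r$, and a tuple $x\in X^{m+1}$ whose entries form an $\eta$-net, with the following properties.
\begin{enumerate}
\item The simplex $x$ represents a non-zero class in $H_m(\VR^\nu_{<r}X,\VR^\nu_{<r'}X)$.
\item Every tuple of $m+1$ or $m+2$ points of $Y$ with weight at least $r''$ has a subtuple $y\in Y^{m+1}$ such that $d(y_i,y_j)\geq d(x_i,x_j)-6\eta$ for all $i,j$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the test.} Take a rational $\delta\leq\eta$ for which Lemma \ref{lem:rigid} holds, a finite $\delta$-net in $X$, and points $a,b$ with $d(a,b)=\Delta$. For each point $v$ of the net, form the block $(a,v,a,b)$ if $d(a,v)\geq\Delta/2$, and the block $(a,b,v,b)$ otherwise. Concatenate the blocks and repeat the result periodically. We get a sequence $(x_i)$ of some period $k$, which contains the net and satisfies $d(x_i,x_{i+1})\geq\Delta/2$. Put $A_{ij}=d(x_i,x_j)$, and choose symmetric rational matrices with
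\[
\max(A_{ij}-3\eta,0)\leq P_{ij}\leq\max(A_{ij}-2\eta,0),\qquad A_{ij}+\delta/2\leq Q_{ij}\leq A_{ij}+\delta.
\]
Then $T=(k,P,Q,\delta)$ is a test. Choose an integer $M\geq\max(\Delta,\diam\,Y)$ such that
\begin{equation}\label{eq:M}
\frac{\Delta}{\Delta+\delta/2}\leq1-\frac2M,\qquad\frac3M\leq\frac\eta\Delta.
\end{equation}
Since $\nu\in\UU(T,M)$, there are $m\geq k$ and $\kappa$ for which \eqref{eq:approx} holds. Put $x=(x_0,\dots,x_m)$, $t=1-2\eta/\Delta$, and
\[
r=\kappa(1-1/M),\qquad r'=\kappa(t-1/M),\qquad r''=\kappa(t-2/M).
\]

\emph{Step 2: the cycle.} By \eqref{eq:M} we have $g(x)\leq\mu(x)\leq1-2/M$, so $\nu(x)<r$. On the faces of $x$ the function $g$ vanishes, so their weights are less than $\kappa/M<r'$. Thus $x$ is a relative cycle.

\emph{Step 3: the cocycle.} Let $\Omega\subseteq X^{m+1}$ be the set of tuples that can be reached from $x$ by a finite sequence of tuples, all with $\mu<1$, where each step moves one entry by less than $\delta$. The condition $\mu(y)<1$ implies $d(y_i,y_j)\leq A_{ij}+\delta$. So Lemma \ref{lem:rigid} gives
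\begin{equation}\label{eq:omega}
d(y_i,y_j)\geq A_{ij}-\eta\qquad\text{for }y\in\Omega.
\end{equation}
It follows that $\lambda\geq1$ on $\Omega$, and also on every tuple obtained from an element of $\Omega$ by moving one entry by less than $\delta$. Since $A_{03}=\Delta$, we also get $\mu\geq(\Delta-\eta)/(\Delta+\delta)\geq t$ on $\Omega$. Hence $g\geq t$ and $\nu>r'$ on $\Omega$.

Let $\varphi$ be the indicator function of $\Omega$, viewed as an $m$-cochain on $\VR^\nu_{<r}X$. It vanishes on $\VR^\nu_{<r'}X$, and $\varphi(x)=1$. To prove (1), it remains to show that $\varphi$ is a cocycle.

Let $z\in X^{m+2}$ have $\nu(z)<r$. Then $g(z)<1$ by \eqref{eq:approx}. Suppose that $\partial_iz\in\Omega$. Since $\lambda(\partial_iz)\geq1$, we must have $e_i(z)<\delta$. So $d(z_i,z_j)<\delta$ for some $j\in\{i-1,i+1\}$. The face $\partial_jz$ is obtained from $\partial_iz$ by moving one entry by less than $\delta$, so $\lambda(\partial_jz)\geq1$. As $g(z)<1$, this forces $\mu(\partial_jz)<1$. Therefore $\partial_jz\in\Omega$.

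Every other face of $z$ has $z_i,z_j$ as consecutive entries. By \eqref{eq:omega} it is not in $\Omega$, because $\delta<\Delta/2-\eta$. The faces $\partial_iz$ and $\partial_jz$ enter $\partial z$ with opposite signs, so $\varphi(\partial z)=0$.

\emph{Step 4: tuples in $Y$.} Let $z$ be a tuple as in (2). By \eqref{eq:approx} and \eqref{eq:M},
\[
g(z)>t-3/M\geq1-3\eta/\Delta.
\]
By the definition of $g$, some subtuple $y\in Y^{m+1}$ of $z$ has $\lambda(y)\geq1-3\eta/\Delta$. Since $P_{ij}\leq\Delta$, we obtain $d(y_i,y_j)\geq P_{ij}-3\eta\geq A_{ij}-6\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Lemma \ref{lem:dense} gives the density of $\GG$ and the last assertion. Theorem \ref{th:core} gives $(4)\Leftrightarrow(3)$, Lemma \ref{lem:homotopy} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is clear.

Assume (1). Each space has the same persistence modules as its core, so we may assume that $X$ and $Y$ are cores. By Lemma \ref{lem:dominate} and symmetry, it suffices to prove $X\preceq Y$. This is trivial if $X$ is a point. Otherwise, Proposition \ref{prop:rigidclass} and Lemma \ref{lem:transfer} give, for every small $\eta$, an $\eta$-net $(x_i)$ in $X$ and points $y_i\in Y$ with $d(y_i,y_j)\geq d(x_i,x_j)-6\eta$. Send each point of $X$ to $y_i$, where $x_i$ is a nearest point of the net. This map decreases distances by at most $8\eta$. So $X\preceq Y$ by Lemma \ref{lem:dominate}.
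\end{proof}

\subsection{Consequences}
Combining the theorem with Example \ref{ex:cores}, we obtain the following.

\begin{corollary}
Let $\nu\in\GG$, and let each of $X,Y$ be a finite metric space, a Cantor set or a closed topological manifold. If $X$ and $Y$ are $\nu$-equivalent, then they are isometric.
\end{corollary}

\begin{corollary}[Whitehead theorem]\label{cor:whitehead}
Let $\nu\in\GG$. A short map $f:X\to Y$ is a short homotopy equivalence if and only if it induces isomorphisms $H_n(\VR^\nu_{<r}X)\to H_n(\VR^\nu_{<r}Y)$ for all $n$ and $r$.
\end{corollary}
\begin{proof}
One direction is Lemma \ref{lem:homotopy}. For the other, we may assume that $X$ and $Y$ are cores. They are isometric by Theorem \ref{th:generic}, and we may assume that they are not points. Take $x$ as in Proposition \ref{prop:rigidclass}. By the five lemma, $f(x)$ represents a non-zero relative class. So $\nu(f(x))\geq r'$, and hence $d(fx_i,fx_j)\geq d(x_i,x_j)-6\eta$. Letting $\eta\to0$, we see that $f$ preserves distances. Since $X$ and $Y$ are compact and isometric, $f$ is onto.
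\end{proof}

\begin{corollary}[Inverse stability]\label{cor:inverse}
Let $\mathcal K$ be a family of spaces that is compact for $d_{GH}$. Suppose either that $\nu\in\GG$ and $\mathcal K$ consists of cores, or that $\nu$ is the weight of Theorem \ref{th:manifolds}, $\KK=\ZZ/2$ and $\mathcal K$ consists of metric manifolds of dimension greater than $p$. Then for every $\eta>0$ there are $n_0$ and $\theta>0$ such that, for $X,Y\in\mathcal K$,
\[
\max_{n\leq n_0}d_{\sf int}(H_n(\VR^\nu_{<*}X),H_n(\VR^\nu_{<*}Y))\leq\theta\quad\Longrightarrow\quad d_{GH}(X,Y)<\eta.
\]
\end{corollary}
\begin{proof}
The pairs with $d_{GH}(X,Y)\geq\eta$ form a compact set. By Proposition \ref{prop:stability}, the interleaving distance in each degree is a continuous function on this set. By Theorem \ref{th:generic} or \ref{th:manifolds}, at each pair one of these functions is positive. So the maximum of finitely many of them has a positive minimum.
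\end{proof}

\section{Examples: helices and subsets of the line}

The two examples of this section show that Theorem \ref{th:generic} needs unbounded constants, and that it has no analogue for distance matrix norms.

Let $X_\ell$ be the arc $\{(3\cos t,3\sin t,t)\mid0\leq t\leq\ell\}$ with the Euclidean distance. We identify it with $[0,\ell]$, so that
\[
d(s,t)=\rho(|s-t|),\qquad\rho(u)=\sqrt{u^2+36\sin^2(u/2)}.
\]
Note that $\rho(u)\geq u$ and $\rho(u)\rho'(u)=u+9\sin u$.

\begin{theorem}\label{th:helix}
Suppose that $c_n\leq L$ for all $n$, and let $\ell\geq15L+1$. Then $X_\ell$ and $X_{\ell+1}$ are non-isometric cores. For every $\nu\in\WW(c)$, the inclusion induces isomorphisms
\[
H_n(\VR^\nu_{<*}X_\ell)\cong H_n(\VR^\nu_{<*}X_{\ell+1}),\qquad n\geq 0.
\]
\end{theorem}
\begin{proof}
The function $\rho$ is strictly increasing on $[0,\pi]$. It has a strict local minimum at some $u_0\in(3\pi/2,2\pi)$, because $u+9\sin u$ is increasing and changes sign on this interval. Let $f$ be a short self-map of $X_\ell$ that is close to the identity. The first property shows that $f$ is $1$-Lipschitz as a real function. The second shows that $f(t+u_0)-f(t)=u_0$ for $0\leq t\leq\ell-u_0$. So $f$ is a translation, and hence the identity. Thus the identity is isolated in $\Short(X_\ell,X_\ell)$, and $X_\ell$ is a core. The same holds for $X_{\ell+1}$. They are not isometric, since a compact space is not isometric to a proper subset.

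Suppose that $r>15L$. For $u>0$ we have
\[
\rho(u)-u\rho'(u)=\frac{36\sin^2(u/2)-9u\sin u}{\rho(u)}\leq15.
\]
This says that $(\rho(u)-15)/u$ is non-decreasing. Hence $\rho(au)\leq a\rho(u)+15(1-a)$ for $0\leq a\leq1$. By \eqref{eq:main}, the maps $f_a(t)=at$ satisfy
\[
\nu(f_ax)\leq a\,\nu(x)+15L(1-a),
\]
so they preserve $\VR^\nu_{<r}$. By Lemma \ref{lem:homotopy}, both simplicial sets have the homology of a point.

Suppose that $0<r\leq15L$, and write $V[a,b]$ for $\VR^\nu_{<r}$ of the arc $[a,b]$. Translation by $s\in[0,1]$ preserves distances and gives a map of pairs
\[
(V[0,\ell],V[0,\ell-1])\longrightarrow(V[0,\ell+1],V[0,\ell]).
\]
For $s=0$ it is zero on relative chains. For $s=1$ it is an isomorphism on relative chains, because a simplex with an entry greater than $\ell$ has all entries greater than $\ell-r\geq1$. By Lemma \ref{lem:homotopy}, the two maps agree on homology. Therefore $H_*(V[0,\ell+1],V[0,\ell])=0$.
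\end{proof}

The last proof follows the pattern of the Mayer-Vietoris theorem for magnitude homology \cite{HW}.

\begin{theorem}\label{th:line}
Let $\nu$ be a distance matrix norm. Then the non-isometric cores $\{0,1,2,4\}$ and $\{0,1,3,4\}$ in $\RR$ have isomorphic persistence modules $H_n(\VR^\nu_{<*}-)$ for all $n$.
\end{theorem}
\begin{proof}
Let $X\subset\RR$ be finite, $v\in X$ and $r>0$. Put $A=X\cap(-\infty,v]$ and $B=X\cap[v,\infty)$. We claim that the inclusion
\[
\VR^\nu_{<r}A\vee\VR^\nu_{<r}B\longrightarrow\VR^\nu_{<r}X
\]
induces an isomorphism on homology. By induction, the reduced persistent homology of $X$ is then the direct sum of those of the pairs of neighbouring points. Both sets in the theorem have gaps $1,1,2$ in some order, so the theorem follows.

Let $x$ be a tuple in which $x_i$ and $x_{i+1}$ lie on opposite sides of $v$, and let $x'$ be obtained by inserting $v$ between them. As a vector, $x'$ is a convex combination $(1-t)y+ty'$, where $y$ and $y'$ are obtained from $x$ by repeating $x_i$ and $x_{i+1}$ respectively. Hence $D(x')\leq(1-t)D(y)+tD(y')$, and subadditivity gives $\nu(x')\leq\nu(x)$. Since $x$ is a face of $x'$, we have $\nu(x')=\nu(x)$.

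The normalized relative chain complex of our inclusion is spanned by the non-degenerate tuples that have entries on both sides of $v$. Filter it by the number of entries different from $v$. In the associated graded complex the differential deletes only copies of $v$. So this complex splits into summands indexed by the sequence of the other entries. For each such sequence, fix two consecutive terms on opposite sides of $v$. Deleting $v$ between them is a bijection from the generators that have $v$ in this place to those that do not. Thus each summand is the mapping cone of an isomorphism. The relative complex is therefore acyclic, which proves the claim.
\end{proof}

\end{document}
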